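\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\renewcommand{\qedsymbol}{\ensuremath{\blacksquare}}

\newcommand{\opt}{{\hbox{\sc opt}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lin}{L_{\mathrm{in}}}
\newcommand{\Lout}{L_{\mathrm{out}}}
\newcommand{\Hin}{H_{\mathrm{in}}}
\newcommand{\Hout}{H_{\mathrm{out}}}

\begin{document}

\title{A Simple Optimal Randomized Online Algorithm for\\
Reordering Buffer Management}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that reordering buffer management with a buffer of
size $k$ admits an $O(\log\log k)$-competitive randomized online algorithm.
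This optimal bound is due to Avigdor-Elgrabli and Rabani (FOCS 2013). As in
their work, a deterministic fractional stage feeds a randomized rounding
stage, but both stages are much simpler. The first stage has one rule for
colors with few items and one rule for colors with many items. We compare it
directly with an optimal schedule, using neither a linear program nor a
resource augmentation lemma. The second stage draws one independent
threshold per color. The only outside result that we use is the Chernoff
bound.
\end{abstract}

\section{Introduction}

In reordering buffer management (RBM), introduced in~\cite{RSW02}, a stream
of colored items passes through a buffer with room for $k$ items. Each time
the buffer fills up, an online algorithm must name a color that appears in
it. Items of that color are then output one by one, each making room for the
next input item, until none is left in the buffer. Once the stream ends, the
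buffer is emptied in the same way. The algorithm pays for every change of
color in the output.

This paper gives a simple proof that RBM has an $O(\log\log k)$-competitive
randomized algorithm against an oblivious adversary. The theorem is due to
Avigdor-Elgrabli and Rabani~\cite{AR13}. It followed a line of deterministic
algorithms~\cite{RSW02,EW05,AR10,ACER11} that reached a ratio of
$O(\sqrt{\log k})$, and it matches the randomized lower bound of Adamaszek
et al.~\cite{ACER11}. Later work~\cite{AIMR15} handles non-uniform costs,
but for uniform costs it gives the weaker ratio $O((\log\log k)^2)$. We are
not aware of a previous simplification of the proof in~\cite{AR13}.

Our algorithm is assembled from known ingredients. From~\cite{AR13} we take
the two-stage design, and the idea of evicting small color blocks
fractionally and large ones integrally, under a common clock, with the
boundary at $k/\mathrm{polylog}\,k$ items. Our rule for small blocks is a
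multiplicative update of the kind used for paging by Bansal, Buchbinder, and
Naor~\cite{BBN12}. Starting such an update at $1/\log k$, and giving up
$k/\log k$ buffer slots in return, is the idea of Adamaszek et
al.~\cite{ACER12}. They applied it to block devices, a variant of RBM in
which an eviction takes only the items already in the buffer. Our rule for
large blocks is a penalty counter, analyzed by a geometric growth argument,
in the manner of~\cite{RSW02,EW05,AR10,AR13}. Independent sampling combined
with tail bounds was used for offline RBM by Im and Moseley~\cite{IM14}.

RBM is harder than the block devices problem because a schedule that stays
at a color gets future items of that color for free. The algorithm
of~\cite{AR13} does the same fractionally. Its fractional evictions
therefore reach into the future, where they have to be extended,
interrupted, or suspended, and then tracked by the rounding procedure. This
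accounts for much of the complexity of the proof. Our main point is that
{\em fractional evictions need never touch a future item}. Call a color
light if it has fewer than $b=k/\ln^4k$ items in the fractional buffer, and
heavy otherwise. We stay only at the heavy color that was evicted last, and
we return to it after every eviction of a light color.

Three observations show that this suffices. Firstly, the optimum stays at
one color at a time. If this color is light, it accounts for fewer than $b$
slots of our buffer, which is negligible. Secondly, we never evict the same
heavy color twice in a row. So at most about half of our heavy evictions are
of the optimum's current color, and they can be charged to the other half.
Thirdly, only light colors need rounding, so independent rounding almost
never overflows the buffer. The rest is one counting argument
(Claim~\ref{cl: inside}), which bounds the number of heavy evictions and
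also replaces the resource augmentation lemma
of~\cite{EW05,ERW09,ACER12,AR13}. Unlike the procedure in~\cite{AR13}, our
rounding is tailored to our own fractional solution and is not meant for
arbitrary LP solutions.

Section~\ref{sec: preliminaries} sets up the model and derives the theorem
from its two parts. The fractional algorithm is defined in
Section~\ref{sec: fractional} and analyzed in Section~\ref{sec: analysis},
and Section~\ref{sec: rounding} rounds it. Constants are chosen for
convenience.

\section{Preliminaries}\label{sec: preliminaries}

The input items are $1,2,\dots,n$, and $c(i)$ is the color of item $i$. We
charge also for the first color in the output. This affects the competitive
ratio by a factor of at most $2$, because on a one-color input no algorithm
changes color, and on any other input every algorithm does. We write $\opt$
for the optimal cost.

It is convenient to let evictions be instantaneous. A {\em schedule}
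controls a server that sits at one color at a time, initially at none. In
{\em step} $t$, item $t$ arrives. It is output at once if it has the
server's color, and otherwise it {\em waits}. The server may then make any
number of {\em moves}. A move to color $c$ costs $1$ and outputs all the
waiting items of color $c$. At the end of each step at most $k-1$ items may
be waiting. After step $n$, further moves must output the remaining items. A
{\em batch} is the set of items output from one move until just before the
next.

A schedule is {\em lazy} if it moves only when $k$ items wait or the input
has ended, and only to the color of a waiting item. Lazy schedules are
exactly the RBM solutions: in both descriptions, the eviction of a color
lasts until $k$ items of other colors have piled up or the input ends. The
following fact is standard (cf.~\cite{RSW02}), and we prove it in the
appendix.

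\begin{lemma}\label{lm: lazy}
Any schedule can be converted online into a lazy schedule of no greater
cost.
\end{lemma}

We use the Chernoff bound in the following form
(see~\cite[Chapter~1]{DP09}).

\begin{fact}\label{fact: chernoff}
Let $Y$ be a sum of independent random variables with values in $[0,b]$, and
let $\mathbb{E}[Y]\le M$. Then
$\Pr[Y\ge(1+\eps)M]\le \exp(-\eps^2M/(3b))$ for every $0<\eps<1$.
\end{fact}

Our goal is the following theorem.

\begin{theorem}[Avigdor-Elgrabli and Rabani~\cite{AR13}]\label{thm: rbm}
RBM admits a randomized online algorithm whose expected cost on every input
is $O(\log\log k)\cdot\opt$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lm: lazy} it suffices to produce a schedule online. If
$\ln k\ge10$, then Theorem~\ref{thm: fractional} and
Lemma~\ref{lm: rounding} give one with the required expected cost. If
$\ln k<10$, output every item in the step in which it arrives. In an optimal
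lazy schedule at most $k\cdot\opt$ items ever wait. They include the first
item, and at least one of any two consecutive items of different colors. So
we pay at most $2k\cdot\opt=O(\opt)$.
\end{proof}

From now on $\ln k\ge 10$, and we put
$$
\eps=\frac{1}{\ln k}\le\frac1{10},\qquad
b=\eps^4k>1,\qquad
\lambda=\ln\Bigl(1+\frac1\eps\Bigr)=\Theta(\log\log k).
$$

\section{The Online Fractional Solution}\label{sec: fractional}

This section defines a deterministic online algorithm that incurs a cost $F$
on light colors and a cost $H$ on heavy colors. The next section proves the
following bound.

\begin{theorem}\label{thm: fractional}
$F+H=O(\lambda)\cdot\opt$.
\end{theorem}

The algorithm keeps a set $B$ of {\em live} items, initially empty, and a
value $x_i\in[0,1)$ for each live item $i$. It also keeps a {\em home}
color, initially none, and for each color $c$ two counters $X_c$ and
$\sigma_c$, initially $0$. Let $B_c$ be the set of live items of color $c$.
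The color $c$, and each item in $B_c$, is {\em light} if $|B_c|<b$ and
{\em heavy} otherwise. The {\em weight} of an item is
$$
w_i=\left\{\begin{array}{ll}
1-x_i & \hbox{if $i$ is light,}\\
1 & \hbox{if $i$ is heavy,}\\
0 & \hbox{if $i\notin B$,}
\end{array}\right.
$$
and the {\em load} is $\sum_i w_i$. Thus, when a color turns heavy, its live
items regain their full weight.

In step $t$, item $t$ joins $B$ with $x_t=0$, unless it has the home color,
in which case it is ignored. Then, for as long as the load exceeds
$(1-\eps)k$, we advance a continuous clock $\mu$, which starts at $0$ and is
never reset. While the clock runs, every color $c$ is updated as follows.

{\em Case 1:}\/ The color $c$ is light. We raise $X_c$, and $x_j$ for every
$j\in B_c$, at the common rate
$$
\frac{dX_c}{d\mu}=\frac{dx_j}{d\mu}=\sum_{i\in B_c}(x_i+\eps).
$$
An item whose value reaches $1$ leaves $B$.

{\em Case 2:}\/ The color $c$ is heavy. We raise $\sigma_c$ at the rate
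$|B_c|$. When $\sigma_c$ reaches $1$ we {\em evict} $c$: all of $B_c$ leaves
$B$, the counter $\sigma_c$ returns to $0$, and $c$ becomes the home color.
Simultaneous evictions are done in any order.

The costs are defined at the end of step $n$. We let $F=\sum_c X_c$, and we
let $H$ be the number of evictions.

\section{Analyzing the Fractional Algorithm}\label{sec: analysis}

The home color never has live items, and all the live items of one color
have their values raised together. This gives the following.

\begin{observation}\label{obs: suffix}
If $i$ is live, then every item $j\ge i$ of the same color that has already
arrived is live, and $x_j\le x_i$.
\end{observation}

An {\em episode} is a maximal period during which a given color is heavy.
Its items are the items of this color that are live during this period. An
episode can end only with an eviction, which removes all its items, so an
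item belongs to at most one episode. By Case~2, the integral
$\int|B_c|\,d\mu$ over an episode of color $c$ is at most $1$, and it equals
$1$ if the episode ends.

Once an item $j$ has arrived, let $\ell_j$ and $h_j$ denote the current
numbers of light and of heavy items $i\le j$ in $B_{c(j)}$. Before $j$
arrives, put $\ell_j=h_j=0$. Integrals below are over the whole execution.

\begin{claim}\label{cl: delay}
For every item $j$, we have $\int\ell_j\,d\mu\le\lambda$ and
$\int h_j\,d\mu\le1$.
\end{claim}

\begin{proof}
If $\ell_j>0$, then by Observation~\ref{obs: suffix} the item $j$ is light
and $dx_j/d\mu\ge\ell_j\cdot(x_j+\eps)$. So $\ln(x_j+\eps)$ grows at a rate
of at least $\ell_j$. This quantity never decreases, and it stays between
$\ln\eps$ and $\ln(1+\eps)$, which differ by $\lambda$. If $h_j>0$, then $j$
is heavy. This happens during at most one episode, and $h_j\le|B_{c(j)}|$.
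\end{proof}

In particular, an item is live for at most $\lambda+1$ units of clock time.
The clock runs only while some item is live, so every step terminates. Let
$T<\infty$ be the final value of the clock.

\subsection{Comparing with the optimum}

Fix an optimal lazy schedule. In this section, batches always refer to its
$\opt$ batches. We run it alongside our algorithm, letting it complete step
$t$ before our clock runs in step $t$. Let $P$ be the set of its waiting
items, so $|P|<k$ while the clock runs. The {\em current} batch is the one
begun by its latest move. The volume that the optimum still holds but we
have already removed is
$$
g=\sum_{i\in P}(1-w_i),\qquad\hbox{and we put}\qquad \Gamma=\int g\,d\mu .
$$

We classify what our algorithm holds by whether the optimum holds it too.
Let $\Lin$ be the integral of the number of light items in $P$, and let
$\Lout$ be the integral of the number of light items outside $P$. Call an
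episode {\em inner} if it ends and all its items are in $P$ when it ends.
Call it {\em outer} otherwise. Let $\Hin$ and $\Hout$ be the numbers of
inner and outer episodes, so $H\le\Hin+\Hout$. Throughout an inner episode
of color $c$ we have $B_c\subseteq P$. Therefore,
\begin{equation}\label{eq: split}
\int|B\setminus P|\,d\mu\le\Lout+\Hout,\qquad
\int|B|\,d\mu\le\Lin+\Lout+\Hin+\Hout.
\end{equation}
The next two claims bound these four quantities.

\begin{claim}\label{cl: outside}
$\Lout\le\eps kT+\lambda\cdot\opt$ and $\Hout\le\Hin+3\cdot\opt$.
\end{claim}

\begin{proof}
A light item outside $P$ lies in the current batch or in an earlier one. The
current batch has a single color, so it contains fewer than $b\le\eps k$
light items. The last item $j$ of an earlier batch has already arrived, so
such a batch contains at most $\ell_j$ light items. Integrating, and
applying Claim~\ref{cl: delay} to the last item of each batch, gives the
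first bound.

At most $\opt$ episodes contain the last item of a batch. By
Observation~\ref{obs: suffix}, these include every episode that never ends.
Consider any other outer episode, at the moment it ends. One of its items
$i$ is outside $P$, so the batch of $i$ has begun. The last item of this
batch has not arrived, or else it would belong to the episode, by
Observation~\ref{obs: suffix}. So this batch is current, and the episode
ends by evicting the color of the current batch.

Two consecutive evictions have different colors, because the home color has
no live items. Hence, if $m$ evictions occur while a given batch is current,
at most $(m+1)/2$ of them have the color of this batch. Summing over the
batches,
$$
\Hout\le\opt+\frac{H+\opt}{2}\le\opt+\frac{\Hin+\Hout+\opt}{2},
$$
which is the second bound.
\end{proof}

\begin{claim}\label{cl: inside}
$\Lin\le\frac12\Gamma+O(\lambda\ln k)\cdot\opt$ and
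$\Hin\le\frac12\Gamma+O(\lambda)\cdot\opt$.
\end{claim}

\begin{proof}
For an integer $r\ge0$, the {\em marker of rank $r$} of a batch is its
$\lceil(3/2)^r\rceil$-th item in order of arrival, if there is one.

Fix a moment and a color $c$. Let $P_c$ be the set of color $c$ items in
$P$, and suppose that $p=|P_c|\ge1$. These are the first $p$ items of the
next batch of color $c$. Put $r=\lfloor\log_{3/2}p\rfloor$ and
$q=\lceil(3/2)^r\rceil$, so that $q\le p\le\frac32q$. The $q$-th item $j$ of
$P_c$ is a marker of rank $r$. Suppose that $a$ of the first $q$ items of
$P_c$ are live. Then $a\le\ell_j+h_j$, and the other $q-a$ have weight $0$.
Therefore,
\begin{equation}\label{eq: marker}
|B\cap P_c|\le a+\frac q2=\frac32\,a+\frac12(q-a)
\le\frac32(\ell_j+h_j)+\frac12\sum_{i\in P_c}(1-w_i).
\end{equation}

Sum~\eqref{eq: marker} over the light colors and integrate. Here $h_j=0$,
distinct colors use distinct markers, and all ranks are at most
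$\log_{3/2}k$. By Claim~\ref{cl: delay},
$$
\Lin\le\frac12\Gamma+\frac32\,\lambda\bigl(1+\log_{3/2}k\bigr)\cdot\opt.
$$

Next, sum~\eqref{eq: marker} over the colors that are in an inner episode
and integrate. Here $\ell_j=0$ and $B\cap P_c=B_c$, so the left-hand side
integrates to $\Hin$. Moreover $b\le p\le k$, so at most $2+\log_{3/2}(k/b)$
ranks ever occur. By Claim~\ref{cl: delay},
$$
\Hin\le\frac12\Gamma+\frac32\bigl(2+\log_{3/2}(k/b)\bigr)\cdot\opt.
$$
Since $k/b=\ln^4k$, the last term is $O(\lambda)\cdot\opt$.
\end{proof}

\subsection{Bounding the fractional cost}

It remains to use the fact that the clock runs only when our buffer is
nearly full.

\begin{proof}[Proof of Theorem~\ref{thm: fractional}]
While the clock runs, the load is at least $(1-\eps)k$. On the other hand,
it is at most $|P|-g+|B\setminus P|$, so $g\le\eps k+|B\setminus P|$.
Integrating, and using~\eqref{eq: split} and Claims~\ref{cl: outside}
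and~\ref{cl: inside},
$$
\Gamma\le\eps kT+\Lout+\Hout\le2\eps kT+\frac12\Gamma+O(\lambda)\cdot\opt.
$$
Hence
\begin{equation}\label{eq: gamma}
\Gamma\le4\eps kT+O(\lambda)\cdot\opt.
\end{equation}
The load is also at most $|B|$. So \eqref{eq: split}, the same two claims,
and~\eqref{eq: gamma} give
$$
(1-\eps)kT\le\eps kT+\frac32\Gamma+O(\lambda\ln k)\cdot\opt
\le7\eps kT+O(\lambda\ln k)\cdot\opt.
$$
As $8\eps\le\frac45$, we get $kT=O(\lambda\ln k)\cdot\opt$, that is,
$\eps kT=O(\lambda)\cdot\opt$. By~\eqref{eq: gamma} and the two claims, each
of $\Gamma$, $\Lout$, $\Hin$, and $\Hout$ is now $O(\lambda)\cdot\opt$. In
particular, so is $H$.

Finally, $F$ is the integral of the sum of $x_i+\eps$ over the light items.
Those in $P$ have $x_i=1-w_i$, so together they contribute at most
$g+\eps k$ to the sum. Every other light item contributes at most $2$. Thus
$F\le\Gamma+\eps kT+2\Lout=O(\lambda)\cdot\opt$.
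\end{proof}

\section{Online Rounding}\label{sec: rounding}

We now turn the fractional solution into a schedule. The fractional
algorithm is simulated on the side and never sees the random choices, so its
execution depends on the input alone.

\subsection{The rounding algorithm}

When a color $c$ first appears, draw $\theta_c\in(0,1]$ uniformly and
independently. To {\em visit} a color means to move to it and then move back
to the home color, if there is one. In step $t$ we simulate step $t$ of the
fractional algorithm, and we move the server in three cases.

{\em Case 1:}\/ A heavy color is evicted, and so becomes the home color. We
move to it.

{\em Case 2:}\/ A counter $X_c$ reaches a point of $\theta_c+\mathbb{Z}$. We
visit $c$.

{\em Case 3:}\/ The simulation of step $t$ is over and $k$ items are
waiting. We visit the color of one of them.

After step $n$ we move once to every color that still has waiting items.
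Only one item arrives in each step, so Case~3 ensures that at most $k-1$
items wait at the end of every step. Hence the schedule is feasible for all
random choices. Also, if there is a home color, then the server is there at
the start of the step.

\subsection{Performance guarantees}

\begin{lemma}\label{lm: rounding}
The expected cost of the schedule is at most $4(F+H)+3\cdot\opt$.
\end{lemma}

\begin{proof}
Case~1 costs $H$ in total. The expected number of points of
$\theta_c+\mathbb{Z}$ in $(0,X_c]$ is $X_c$, so Case~2 costs at most $2F$ in
expectation. The moves after step $n$ cost at most the number of colors,
which is at most $\opt$.

An item of the home color does not wait, so Case~3 can occur only in a step
whose item joins $B$. We bound the number $N$ of such steps. Each of these
items raises the load by at least $1$. Light colors lower the load by at
most $bF\le kF$ in total. An eviction lowers it by at most $k$, because at
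the start of the step the evicted color had at most
$\max\{b,(1-\eps)k\}\le k-1$ live items. The final load is at most $k$.
Hence $N\le k(F+H+1)$. By Claim~\ref{cl: overflow} below, Case~3 costs at
most $2N/k\le2(F+H+1)$ in expectation. Adding up the four costs proves the
lemma.
\end{proof}

\begin{claim}\label{cl: overflow}
In every step, Case~3 occurs with probability at most $1/k$.
\end{claim}

\begin{proof}
Consider the moment when the simulation of the step is over. Every waiting
item is live. Indeed, an item that never joined $B$ was output on arrival,
and an item that left $B$ in an eviction was output by Case~1. If an item
$i$ left $B$ because $x_i$ reached $1$, then $X_{c(i)}$ grew by $1$ after
$i$ arrived, so $i$ was output by Case~2.

Call a light item $i$ {\em missed} if Case~2 has not been applied to $c(i)$
since $i$ arrived. In this period $X_{c(i)}$ has grown by exactly $x_i$. So
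$i$ is missed with probability $1-x_i=w_i$, and this event depends only on
$\theta_{c(i)}$. Let $Y$ be the number of items that are heavy or missed. At
most $Y$ items are waiting, and $\mathbb{E}[Y]$ equals the load, which is at
most $M=(1-\eps)k$. Moreover, $Y$ is a sum of independent variables with
values in $[0,b]$, namely one for each light color and the constant $1$ for
each heavy item. Since $(1+\eps)M\le k$, Fact~\ref{fact: chernoff} gives
\[
\Pr[Y\ge k]\le\exp\Bigl(-\frac{\eps^2(1-\eps)k}{3b}\Bigr)
=\exp\Bigl(-\frac{(1-\eps)\ln^2k}{3}\Bigr)\le\frac1k.\qedhere
\]
\end{proof}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lm: lazy}]
Let $S$ be the given schedule. The lazy schedule $S'$ simulates each step of
$S$ before completing that step itself. Whenever $S'$ must move, it picks
among its waiting items the item $i$ that $S$ outputs first, and it moves to
$c(i)$. This can be done online. If $k$ items wait in $S'$, then $S$ has
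output one of them by the end of the same step, and once the input has
ended, all of $S$ is known.

Charge the move to the batch $I$ of $S$ that contains $i$. It suffices to
show that $S'$ outputs all of $I$ before it moves again, for then no batch
is charged twice. Suppose not. Then $S'$ next moves in a step $t$ by which
some item of $I$ has not arrived, so at the end of step $t$ the schedule $S$
is still outputting $I$. In step $t$, $k$ items of colors other than $c(i)$
wait in $S'$, and $S$ has output one of them, say $i'$, by the end of this
step. It must have done so before it began $I$, and hence before it output
$i$. So $i'$ had already arrived, and was waiting in $S'$, when $S'$ picked
$i$. This contradicts the choice of $i$.
\end{proof}

\end{document}
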